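\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\cro}{cr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{M\"obius invariant Y-systems for Miquel dynamics:\\ a proof by two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.}
Affolter showed that under Miquel dynamics each half of the intersection points of a circle pattern solves the dSKP equation, and that cross-ratios of these points form a real-valued, M\"obius invariant Y-system. We give a short, self-contained proof. Its geometric input is that two reflections compose to a rotation. This splits each relevant chord into two factors, and both equations then hold because their two sides consist of the same factors. Tangent circles need no separate treatment. The same splitting gives the two complex-valued Y-systems and the dSKP equation for the circle centers. It also proves the conjugation identity for the two cross-ratios of a Miquel cube, which was originally verified by computer algebra.

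\tableofcontents

\section{Introduction}

In a \emph{circle pattern} on the square grid, the four corners of every square lie on a circle. \emph{Miquel dynamics}, proposed by Kenyon and developed by Ramassamy \cite{ramassamy}, alternately renews the two checkerboard classes of circles by means of Miquel's six circle theorem. Affolter \cite{amiquel} and Kenyon, Lam, Ramassamy and Russkikh \cite{klrr} discovered that the circle centers evolve by the \emph{dSKP equation} and give rise to a real-valued \emph{Y-system}. Centers, however, are not preserved by M\"obius transformations. The main theorem of \cite{amobius} removes this defect: each half of the intersection points solves the dSKP equation, and cross-ratios of these points, the \emph{$X$-variables}, form a real-valued Y-system.

The proof in \cite{amobius} quotes two earlier results. The first, by Konopelchenko and Schief \cite{ks}, inverts four concurrent circles into four lines and obtains the dSKP equation from Menelaus' theorem. The second, by Adler, Bobenko and Suris \cite{abs}, is a direct check that the Y-system, written in cross-ratios, is a product of four dSKP equations. The second step can also be phrased as the mutation rule for vector-relation configurations \cite{agpr,aggr}. Affolter and M\"uhlhoff \cite{am} build on that framework in their extension to general bipartite graphs.

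The purpose of this paper is to replace both steps by one observation. Suppose that three circles $C,C',D$ pass through a point, and consider the chord of $C$ that joins its second intersection points with $C'$ and with $D$. Then
\[
	\text{chord} = (\text{a factor independent of } C') \cdot (\text{a factor symmetric in } C, C').
\]
The proof takes three lines (Lemma~\ref{lem:chord}). With denominators cleared, the dSKP equation compares two products of three chords, and the Y-system compares two products of twelve chords. In either case the same factors appear on both sides. We need no inversion, no Menelaus theorem and no cluster formalism, and the Y-system is proved without the dSKP equation.

Let us say which ingredients are borrowed. It is standard to describe intersection points by reflections in lines of centers, and to compose two such reflections to a rotation, see \cite{klrr}. Eliminating the symmetric factor from our lemma gives a rearrangement of the three circle identity \cite[Lemma~6.2]{amobius}, whose usefulness for the circle centers is noted in \cite[Remark~6.3]{amobius}. Cancellation along the edges of a cube is familiar from the cross-ratio proof of Miquel's theorem, and is the principle behind the work of Fomin and Pylyavskyy \cite{fp}. Our contribution is the factorized form of the lemma and the direct proofs it yields. None of the cited results is used in these proofs.

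\subsection*{Plan of the paper}

Section~\ref{sec:main} contains the definitions and the main theorem. We prove the lemma in Section~\ref{sec:three}, the dSKP equation in Section~\ref{sec:dskp} and the Y-system in Section~\ref{sec:y}. This completes the proof of the main theorem. The remaining sections apply the lemma to companion results of \cite{amobius}: the $W$-variables in Section~\ref{sec:w}, the lattice $A_4$ in Section~\ref{sec:centers}, and the converse in Section~\ref{sec:converse}. We do not revisit the boundary value problems or the special classes of patterns studied there.

\section{Main results} \label{sec:main}

We call $z\in\Z^3$ \emph{even} or \emph{odd} according to its coordinate sum. Even vertices are \emph{black} and odd vertices are \emph{white}. The unit cube $Q(z) = z-\{0,1\}^3$ is given the parity of $z$. Cubes that share a face have opposite parity, and each edge lies in exactly two even cubes.

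\begin{definition} \label{def:miquel}
	A \emph{Miquel map} $(c,p)$ consists of a circle $c(z)\subset\hC$ for every even $z$ and a point $p(v)\in\hC$ for every $v\in\Z^3$, such that
	\begin{enumerate}
		\item $p(v)\in c(z)$ for every vertex $v$ of an even cube $Q(z)$,
		\item for every edge $uv$, the circles of the two even cubes containing it are different, and their intersection is $\{p(u),p(v)\}$.
	\end{enumerate}
	The restrictions of $p$ to the black and to the white vertices are denoted by $p^\bullet$ and $p^\circ$.
\end{definition}

Each horizontal layer of $p$ is a circle pattern, and consecutive layers differ by one step of Miquel dynamics. This is the setting of \cite[Section~4]{amobius}, where the index $v$ is viewed as a tetrahedron of the octahedral lattice. Condition (ii) spells out the convention, also used there, that an edge leads to the \emph{other} intersection point of two circles. It allows tangent circles, for which $p(u)=p(v)$.

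The \emph{multi-ratio} and the \emph{cross-ratio} are
\[
	\mr(a_1,\dots,a_6) = \frac{(a_1-a_2)(a_3-a_4)(a_5-a_6)}{(a_2-a_3)(a_4-a_5)(a_6-a_1)},
	\qquad
	\cro(a_1,\dots,a_4) = \frac{(a_1-a_2)(a_3-a_4)}{(a_2-a_3)(a_4-a_1)}.
\]
Both are M\"obius invariant. A labeling $u_0,u_1,u_2,u_3$ of the four vertices of one color in a cube is \emph{admissible} if $u_m$ and $u_0$ have the same $m$-th coordinate for $m=1,2,3$. Two admissible labelings differ by a double transposition, which does not affect cross-ratios.

\begin{definition} \label{def:x}
	Label the black vertices of $Q(z)$ admissibly and put $a_i=p(u_i)$. The number
	\[
		-\cro(a_0,a_2,a_3,a_1)
	\]
	is denoted by $X^\bullet(z)$ if $z$ is even and by $W^\bullet(z)$ if $z$ is odd. The white vertices define $X^\circ(z)$ and $W^\circ(z)$ in the same way.
\end{definition}

Taking $u_0=z-e_1-e_2$ or $u_0=z-e_1-e_2-e_3$ gives the formulas of \cite[Definitions~7.4 and~8.1]{amobius}. The main theorem is the following.

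\begin{theorem}[{\cite[Theorems~5.4 and~7.5]{amobius}}] \label{th:main}
	Let $(c,p)$ be a Miquel map.
	\begin{enumerate}
		\item The maps $p^\bullet$ and $p^\circ$ are \emph{dSKP maps}, that is, for all $v\in\Z^3$,
		\begin{equation} \label{eq:dskp}
			\mr\bigl(p(v+e_1),p(v+e_2),p(v+e_3),p(v-e_1),p(v-e_2),p(v-e_3)\bigr) = -1.
		\end{equation}
		\item Each of $X=X^\bullet$ and $X=X^\circ$ is real-valued, M\"obius invariant and a \emph{Y-system}, that is, for all odd $z$,
		\begin{equation} \label{eq:y}
			X(z+e_3)\,X(z-e_3) = \frac{(1+X(z+e_2))\,(1+X(z-e_2))}{(1+X(z+e_1)^{-1})\,(1+X(z-e_1)^{-1})}.
		\end{equation}
	\end{enumerate}
\end{theorem}

As in \cite{amobius}, the equations are asserted whenever their two sides are defined. We prove them with denominators cleared, and in that form they hold for every Miquel map.

The $X$-variables are real and M\"obius invariant because they are, up to sign, cross-ratios of concyclic points. It remains to prove Equations~\eqref{eq:dskp} and~\eqref{eq:y}. Countably many circles do not cover $\hC$, so after a M\"obius transformation no circle passes through $\infty$. We assume this from now on.

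\section{Three circles} \label{sec:three}

Let $m_C$ denote the center of a circle $C$. Two different circles $C,D$ through a point $P$ have different centers. Let $s_{CD}$ be the reflection in the line through $m_C$ and $m_D$. Then $P_{CD}=s_{CD}(P)$ is the second intersection point of $C$ and $D$, and it equals $P$ if the circles are tangent.

\begin{lemma} \label{lem:chord}
	Let $C,C',D$ be three different circles through $P$. Then
	\[
		P_{CC'}-P_{CD} = \alpha(C,D)\,\beta(C,C';D),
	\]
	where
	\[
		\alpha(C,D) = \frac{P_{CD}-m_C}{m_D-m_C},
		\qquad
		\beta(C,C';D) = s_{CC'}(m_D)-m_D.
	\]
	In particular, $\alpha$ does not involve $C'$, and $\beta$ is symmetric in $C$ and $C'$.
\end{lemma}

\begin{proof}
	The map $s_{CC'}\circ s_{CD}$ is a rotation about $m_C$, so it displaces each point $x$ by $\mu\,(x-m_C)$ for some constant $\mu\in\C$. It sends $P_{CD}$ to $P_{CC'}$ and $m_D$ to $s_{CC'}(m_D)$. Hence $P_{CC'}-P_{CD}=\mu\,(P_{CD}-m_C)$ and $\beta=\mu\,(m_D-m_C)$.
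\end{proof}

We apply the lemma at the vertices of a Miquel map. Four of the eight cubes at a vertex $v$ are even. Any two of these share exactly one edge at $v$, and the other two share the opposite edge. By Definition~\ref{def:miquel}, we therefore have four different circles through $P=p(v)$, and their six second intersection points are the images of the six neighbors of $v$.

\section{dSKP maps} \label{sec:dskp}

\begin{proof}[Proof of Equation~\eqref{eq:dskp}]
	Let $C_1,\dots,C_4$ be four different circles through a point $P$, with second intersection points $P_{ij}$. Apply Lemma~\ref{lem:chord} with $D=C_4$. The two products
	\[
		(P_{12}-P_{14})(P_{23}-P_{24})(P_{13}-P_{34})
		\quad\text{and}\quad
		(P_{12}-P_{24})(P_{23}-P_{34})(P_{13}-P_{14})
	\]
	both consist of the three factors $\alpha(C_i,C_4)$, $i\le 3$, and the three factors $\beta(C_i,C_j;C_4)$, $i<j\le 3$. So they are equal, which means that
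	\begin{equation} \label{eq:four}
		\mr(P_{14},P_{12},P_{24},P_{23},P_{34},P_{13}) = -1.
	\end{equation}
	For even $v$, this is Equation~\eqref{eq:dskp} if we take
	\[
		C_1=c(v+e_1+e_2),\quad C_2=c(v+e_2+e_3),\quad C_3=c(v),\quad C_4=c(v+e_1+e_3).
	\]
	For odd $v$, the even cubes occupy the four opposite octants at $v$, and we obtain Equation~\eqref{eq:dskp} with every $e_m$ replaced by $-e_m$. This replacement inverts the multi-ratio, so the equation is the same.
\end{proof}

\section{Y-systems} \label{sec:y}

We first write Equation~\eqref{eq:y} in terms of chords, which is a matter of notation, and then apply the lemma. We treat $X=X^\bullet$. For $X^\circ$, exchange the two colors.

For admissibly labeled points $a_0,\dots,a_3$, put
\[
	d_1=(a_0-a_1)(a_2-a_3),\quad d_2=(a_0-a_2)(a_3-a_1),\quad d_3=(a_0-a_3)(a_1-a_2).
\]
Then $X=d_2/d_1$ and $d_1+d_2+d_3=0$. Let $(i,j,k,l)$ be an even permutation of $(0,1,2,3)$, and define $m$ by requiring that $\{0,m\}$ is one of the pairs $\{i,j\}$, $\{k,l\}$. Then
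\begin{equation} \label{eq:shape}
	\frac{a_i-a_l}{a_j-a_l}\cdot\frac{a_j-a_k}{a_i-a_k} =
	\begin{cases}
		-d_3/d_2 = 1+X^{-1} & \text{if } m=1,\\
		-d_1/d_3 = (1+X)^{-1} & \text{if } m=2,\\
		-d_2/d_1 = -X & \text{if } m=3.
	\end{cases}
\end{equation}
This can be read off for $(0,1,2,3)$, $(0,2,3,1)$ and $(0,3,1,2)$. The other even permutations differ from these by double transpositions.

\begin{figure}[ht]
	\centering
	\begin{tikzpicture}[x={(2.8cm,0cm)},y={(1.1cm,0.8cm)},z={(0cm,2.2cm)},
		bv/.style={draw,circle,fill=black,minimum size=5pt,inner sep=0pt},
		wv/.style={draw,circle,fill=white,minimum size=5pt,inner sep=0pt}]
		\fill[gray!20] (1,0,0)--(1,1,0)--(1,1,1)--(1,0,1)--cycle;
		\foreach \a in {0,1}{
			\draw (\a,0,0)--(\a,1,0)--(\a,1,1)--(\a,0,1)--cycle;
			\foreach \b in {0,1}{
				\draw (0,\a,\b)--(1,\a,\b);
				\draw[dashed] (1,\a,\b)--(2,\a,\b);
			}
		}
		\draw[dashed] (2,0,0)--(2,1,0)--(2,1,1)--(2,0,1)--cycle;
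		\node[bv,label=above:{$b_0$}] at (1,1,1) {};
		\node[bv,label=below:{$b_1$}] at (1,0,0) {};
		\node[bv,label=above left:{$b_2$}] at (0,1,0) {};
		\node[bv,label=left:{$b_3$}] at (0,0,1) {};
		\node[wv,label=below:{$w_0$}] at (0,0,0) {};
		\node[wv,label=above:{$w_1$}] at (0,1,1) {};
		\node[wv,label=above left:{$w_2$}] at (1,0,1) {};
		\node[wv,label=below right:{$w_3$}] at (1,1,0) {};
		\node[bv,label=below right:{$q_{01,2}$}] at (2,0,1) {};
		\node[bv,label=right:{$q_{01,3}$}] at (2,1,0) {};
	\end{tikzpicture}
	\caption{The cube $Q(z)$, the face $F_{01}$ (shaded) and the cube across it (dashed).}
	\label{fig:cube}
\end{figure}

Now consider the cube $Q(z)$, see Figure~\ref{fig:cube}. We use the same letter for a vertex and for its image under $p$. Label the black vertices admissibly by $b_0,\dots,b_3$, and let $w_k$ be the vertex opposite to $b_k$. The vertices $b_i,w_k,b_j,w_l$ bound a face $F_{ij}=F_{ji}$, which is orthogonal to $e_m$. Let $q_{ij,k}=q_{ji,k}$ be the vertex reached from $w_k$ by one step along the outer normal of $F_{ij}$.

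Mirroring $b_0,\dots,b_3$ in $F_{ij}$ gives an admissible labeling of the cube across that face, with $a_i=b_i$, $a_j=b_j$, $a_l=q_{ij,k}$ and $a_k=q_{ij,l}$. For that cube, the left-hand side of Equation~\eqref{eq:shape} is
\[
	\frac{b_i-q_{ij,k}}{b_j-q_{ij,k}}\cdot\frac{b_j-q_{ij,l}}{b_i-q_{ij,l}}.
\]
The two fractions correspond to the even permutations $(i,j,k,l)$ and $(j,i,l,k)$. By Equation~\eqref{eq:shape}, the Y-system says that the product of these expressions over the six faces is $1$. With denominators cleared, Equation~\eqref{eq:y} therefore reads
\begin{equation} \label{eq:twelve}
	\prod_{(i,j,k,l)\text{ even}} (b_i-q_{ij,k}) \;=\; \prod_{(i,j,k,l)\text{ even}} (b_j-q_{ij,k}).
\end{equation}

\begin{proof}[Proof of Equation~\eqref{eq:y}]
	Since $z$ is odd, the cube across $F_{ij}$ carries a circle $C_{ij}$. The circles at $w_k$ are $C_{ij},C_{il},C_{jl}$ and a fourth circle $D_k$. The second intersection point of $C_{ij}$ with $C_{il}$ is $b_i$, and that of $C_{ij}$ with $D_k$ is $q_{ij,k}$. Lemma~\ref{lem:chord} at $P=w_k$ gives, for all distinct $i,j,k$,
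	\begin{equation} \label{eq:split}
		b_i-q_{ij,k} = f(\{i,j\},k)\; g(i,k),
	\end{equation}
	with $f(\{i,j\},k)=\alpha(C_{ij},D_k)$ and $g(i,k)=\beta(C_{ij},C_{il};D_k)$. Here $g$ depends only on $i$ and $k$ because $\beta$ is symmetric.

	Insert Equation~\eqref{eq:split} into Equation~\eqref{eq:twelve}. The factors $f$ on the two sides agree term by term. An even permutation is determined by any two of its entries, so each of $(i,k)$ and $(j,k)$ runs exactly once through the twelve ordered pairs of distinct indices. Hence the factors $g$ agree as well.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
	The twelve factors $g(i,k)$ belong to the twelve edges $b_iw_k$ of the cube. The Y-system thus expresses that each edge lies in two faces. If one instead sorts the terms of Equation~\eqref{eq:twelve} by $k$, one recovers the four dSKP equations of \cite{abs}.
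\end{remark}

\section{The $W$-variables} \label{sec:w}

We keep the notation of Figure~\ref{fig:cube}.

\begin{theorem}[{\cite[Theorem~8.2]{amobius}}]
	Both $W^\bullet$ and $W^\circ$ satisfy Equation~\eqref{eq:y} at all even $z$.
\end{theorem}

\begin{proof}
	The passage to Equation~\eqref{eq:twelve} did not use the parity of $z$, so it suffices to find a splitting of the form \eqref{eq:split}. Fix $k$. The circles at $w_k$ are now $C=c(z)$ and three circles $E_i$, $i\ne k$, where $E_i$ meets $C$ again in $b_i$. The second intersection point of $E_i$ and $E_j$ is $q_{ij,k}$. By Lemma~\ref{lem:chord},
	\[
		b_i-q_{ij,k} = -\beta(E_i,E_j;C)\,\alpha(E_i,C).
	\]
	This has the required form, with the roles of $\alpha$ and $\beta$ exchanged.
\end{proof}

The proof of the next identity in \cite{amobius} relies on computer algebra.

\begin{theorem}[{\cite[Theorem~8.3]{amobius}}]
	For all odd $z$ we have $W^\circ(z)=\overline{W^\bullet(z)}$, whenever both sides are defined.
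\end{theorem}

\begin{proof}
	Let $D=C_{12}$ be the circle of the face $F_{12}$. At a vertex $x$ of $F_{12}$, let $C,C'$ be the circles of the other two faces of $Q(z)$, and put $\beta_x=\beta(C,C';D)$.

	Consider a face $F_{ij}$ that shares an edge $bw$ with $F_{12}$. Let $b'$ and $w'$ be its other black and white vertex, write $C=C_{ij}$, and put $\lambda_{ij}=(b-m_C)/(m_D-m_C)$. The reflection $s_{CD}$ exchanges $b$ and $w$ and fixes both centers, so $(w-m_C)/(m_D-m_C)=\overline{\lambda_{ij}}$. Lemma~\ref{lem:chord} at $w$ and at $b$ therefore gives
	\[
		b'-b=\lambda_{ij}\,\beta_w, \qquad \overline{w'-w}=\lambda_{ij}\,\overline{\beta_b}.
	\]
	The faces $F_{02},F_{13},F_{01},F_{23}$ meet $F_{12}$ in the edges $b_2w_3$, $b_1w_0$, $b_1w_3$, $b_2w_0$. Since $w_0,\dots,w_3$ is also an admissible labeling, the factors $\beta$ cancel in both of
	\begin{align*}
		W^\bullet(z) &= -\frac{(b_0-b_2)(b_3-b_1)}{(b_0-b_1)(b_3-b_2)} = -\frac{\lambda_{02}\lambda_{13}}{\lambda_{01}\lambda_{23}},\\
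		\overline{W^\circ(z)} &= -\frac{\overline{(w_1-w_3)}\;\overline{(w_2-w_0)}}{\overline{(w_2-w_3)}\;\overline{(w_1-w_0)}} = -\frac{\lambda_{02}\lambda_{13}}{\lambda_{01}\lambda_{23}}. \qedhere
	\end{align*}
\end{proof}

\section{Circle centers and $A_4$} \label{sec:centers}

Let $t(z)$ be the center of $c(z)$. By \cite[Theorem~6.4]{amobius}, the maps $p^\bullet$, $t$ and $p^\circ$ together form a dSKP map on three layers of the lattice $A_4$. This statement consists of Equation~\eqref{eq:dskp} and the following two equations. The first is \cite[Lemma~6.2]{amobius}, and the second is due to \cite{amiquel,klrr}.

\begin{theorem}
	The following equations hold whenever the multi-ratios are defined.
	\begin{enumerate}
		\item If three different circles through $P$ have centers $m_1,m_2,m_3$ and second intersection points $P_{ij}$, then
		\[
			\mr(P_{23},m_3,P_{13},m_1,P_{12},m_2)=-1.
		\]
		\item If $z$ is odd and the four black points of $Q(z)$ are distinct, then
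		\[
			\mr\bigl(t(z+e_1),t(z+e_2),t(z+e_3),t(z-e_1),t(z-e_2),t(z-e_3)\bigr)=-1.
		\]
	\end{enumerate}
\end{theorem}

\begin{proof}
	(i) Reflecting in the line through $m_i$ and $m_j$ shows that $(P_{ij}-m_j)/(P_{ij}-m_i)$ is the complex conjugate of $(P-m_j)/(P-m_i)$. Multiply over $(i,j)=(1,2),(2,3),(3,1)$.

	(ii) Take $b_0$ at the vertex $z-e_2$, and let $m_{ij}$ be the center of $C_{ij}$. The multi-ratio in question is then $\mr(m_{01},m_{13},m_{03},m_{23},m_{02},m_{12})$. For $\{i,j,k\}=\{1,2,3\}$, Lemma~\ref{lem:chord} at $w_k$ gives
	\[
		m_{ij}-m_{0i} = \frac{b_i-m_{0i}}{b_0-b_i}\;\beta(C_{0i},C_{0j};C_{ij}).
	\]
	The first factor depends only on $i$ and the second only on $\{i,j\}$. So the numerator and the denominator of the multi-ratio consist of the same six factors, with opposite overall signs.
\end{proof}

\section{The converse} \label{sec:converse}

For completeness, we record that reality of the $X$-variables characterizes the generic dSKP maps that come from Miquel maps, as stated in \cite{amobius}. The argument is that of \cite[Theorem~2]{ks}.

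\begin{theorem}
	Let $a$ be a dSKP map on the black vertices. Suppose that its four values on each even cube are distinct and have a real cross-ratio, so that they lie on a circle $c(z)$. Suppose also that for each white vertex $v$, no value of $a$ at a neighbor of $v$ lies on three of the four circles at $v$. Then $a=p^\bullet$ for a unique Miquel map.
\end{theorem}

\begin{proof}
	Fix a white vertex $v$. Denote its four circles by $C_1,\dots,C_4$ and the six neighboring values by $P_{ij}\in C_i\cap C_j$, labeled so that the dSKP equation takes the form \eqref{eq:four}. By assumption, the circles are different and so are the points. We have to set $p(v)=P$, where $P$ is the second intersection point of $C_1$ and $C_2$ after $P_{12}$.

	For $k=3,4$, the points $P,P_{1k},P_{2k}$ are distinct. Let $C_k'$ be the circle through them. It meets $C_1$ exactly in $P,P_{1k}$ and $C_2$ exactly in $P,P_{2k}$. Hence $C_1,C_2,C_3',C_4'$ are four different circles through $P$, and they satisfy Equation~\eqref{eq:four}. That equation determines $P_{34}$ from the other five points, so $P_{34}$ is the second intersection point of $C_3'$ and $C_4'$. Thus $C_k'$ and $C_k$ have three common points and coincide. This verifies Definition~\ref{def:miquel} at $v$ and along the six edges at $v$.
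\end{proof}

\end{document}
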